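\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[A short proof for constrained elliptic systems]
{A Short Existence Proof for Constrained Semilinear Elliptic Systems on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
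A theorem of Kryszewski and Siemianowski provides a strong solution of a coupled elliptic system
\[
\cP[u]=f(x,u,\partial u),\quad x\in\R^N,
\]
with values in prescribed convex sets $K(x)$, when $f$ is tangent to these sets and the linear diffusion on large balls preserves them. We prove it by a single application of the Schauder--Tychonoff theorem to a ball of $L^2(\R^N,\R^M)$. The fixed point solves a penalized system, and one energy inequality shows that the penalty vanishes. Topological degree, fractional powers of operators, boundary regularity, approximate solutions and tail estimates are not needed.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the solvability of the constrained problem
$$\cP[u]=f(x,u,\partial u),\qquad u(x)\in K(x),\qquad x\in\R^N,\leqno (1)$$
for an unknown $u:\R^N\to\R^M$. The operator $\cP$ is linear and elliptic of second order with matrix coefficients, and the sets $K(x)\subset\R^M$ are closed and convex. Two hypotheses tie the equation to the constraint: $f$ is \emph{tangent} to $K(x)$, and the constraint is \emph{invariant} under the flow of $v_t+\cP[v]=0$.

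On bounded domains such problems belong to the theory of invariant regions, developed by Weinberger \cite{Wein}, Bebernes and Schmitt \cite{BS}, Chueh, Conley and Smoller \cite{CCS}, and Amann \cite{Amann}, among others. Its abstract form is an equation $Au=F(u)$ in a closed set preserved by the resolvents of $A$. That equation was studied in \cite{CK} by degree theory and in \cite{KS18} by the Schauder theorem; see \cite{KM} for a later set-valued development. Both \cite{CK} and \cite{KS18} use the maps $(I+hA)^{-1}\circ r\circ(I+hF)$, with $r$ a retraction onto the set. Their fixed points are only approximate solutions, and compactness of the resolvent is used to let $h\to0$.

The existence theorem for (1) is due to Kryszewski and Siemianowski \cite[Theorem 3.4]{KS}, and theirs is the only proof known to us. They construct a constrained degree in the fractional spaces of a sectorial operator and use it to solve Dirichlet problems on balls. They then bound these solutions in $H^2$ uniformly in the radius, and extract a limit by means of tail estimates.

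We work on $\R^N$ from the start. For one small, fixed $h>0$ we solve the unconstrained system
$$\cP[u]+h^{-1}\bigl(u-r(x,u)\bigr)=\tilde f(x,u,\partial u),\leqno (2)$$
where $r(x,u)$ is the point of $K(x)$ nearest to $u$, and $\tilde f(x,u,\xi)$ is a positive multiple of $f(x,r(x,u),\xi)$. The proof rests on three observations.
\begin{itemize}
\item Invariance yields a lower bound for $\la\cP[u],u-r(\cdot,u)\ra_{L^2}$, and this bound passes from balls to $\R^N$ by density of test functions. It forces every $H^2$-solution of (2) to solve (1).
\item After the rescaling $x=\sqrt h\,y$, the growth condition makes $f$ a small perturbation. So the fixed point map for (2) preserves a ball of $L^2$, and no continuation argument is required.
\item This map is weakly continuous, so the lack of compact embeddings on $\R^N$ does no harm.
\end{itemize}

The individual devices are classical; what is new here is their combination into a direct proof. Truncating, penalizing and testing with the excess is the method of sub- and supersolutions in the form given by Deuel and Hess \cite{DH}. Equation (2) is also a relative of Robinson's normal map \cite{Rob}. The inequality in Lemma \ref{lem:inv} is a version of the invariance criteria of Brezis and Pazy \cite{BP}, \cite[Chapter IV]{Br73} and of Ouhabaz \cite{Ouh}. See \cite{ADO} for equations with a forcing term, and \cite[Section 4.3]{KS}, where such a criterion serves to check examples. For the use of weakly sequentially continuous maps in existence proofs see, e.g., \cite{AGP}. No result of \cite{KS} is used.

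The rest of this section fixes the notation and the hypotheses. Section \ref{sec:inv} turns invariance into an inequality, and Section \ref{sec:main} proves the main result, Theorem \ref{main}. Section \ref{sec:comments}, on which the proof does not depend, discusses the measurability of $f$ and the case of a bounded domain.

\subsection{Preliminaries}
Let $N,M\geq1$. Euclidean norms and scalar products are written $|\cdot|$ and $\la\cdot,\cdot\ra$, and $\partial u$ is the Jacobian matrix of $u$. Function spaces consist of $\R^M$-valued maps unless the context makes them scalar, and are taken over $\R^N$ unless a domain is shown. The norm of $L^2$ is $\|\cdot\|$. Besides the Plancherel, Sobolev and Rellich theorems, we use three textbook facts.
\begin{enumerate}
\item[(F1)] A weakly sequentially continuous map of a closed ball of $L^2$ into itself has a fixed point. This is the Schauder--Tychonoff theorem \cite{GD}, since the ball is convex and is compact and metrizable in the weak topology.
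\item[(F2)] A bounded sequence in $L^2$ that converges a.e.\ converges weakly to the same limit.
\item[(F3)] Let $\Omega\subset\R^N$ be open and let $[\cdot,\cdot]$ be the pairing of $H^{-1}(\Omega)$ with $H^1_0(\Omega)$. If $z\in L^2(0,T;H^1_0(\Omega))$ and $z'\in L^2(0,T;H^{-1}(\Omega))$, then $z\in C([0,T];L^2(\Omega))$ and
\[
\|z(t)\|^2_{L^2(\Omega)}-\|z(0)\|^2_{L^2(\Omega)}=2\int_0^t[z',z]\dd\tau,\qquad 0\leq t\leq T;
\]
see \cite[Proposition III.1.2]{Show}.
\end{enumerate}

\subsection{The problem and general assumptions}
The following three assumptions are in force throughout Sections \ref{sec:inv} and \ref{sec:main}.

\begin{assumption}\label{ass:K}
The sets $K(x)\subset\R^M$, $x\in\R^N$, are nonempty, closed and convex. The set $\{x\mid K(x)\cap U\neq\emptyset\}$ is measurable whenever $U\subset\R^M$ is open. For some $m\in L^2$ and a.a.\ $x$, every $y\in K(x)$ satisfies $|y|\leq m(x)$.
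\end{assumption}

The nearest point $r(x,u)\in K(x)$ is nonexpansive in $u\in\R^M$ and measurable in $x$ \cite[Corollary 8.2.13]{AF}. Hence $(\pi u)(x):=r(x,u(x))$ defines a nonexpansive map $\pi:L^2\to L^2$ with $\|\pi u\|\leq\|m\|$. The tangent cone $T_{K(x)}(y)$ at $y\in K(x)$ is the closure of $\bigcup_{t>0}t(K(x)-y)$. As $\la y-r(x,u),u-r(x,u)\ra\leq0$ for all $y\in K(x)$, we have
\begin{equation}\label{normal}
\la\eta,u-r(x,u)\ra\leq0\quad\text{for all } u\in\R^M,\ \eta\in T_{K(x)}(r(x,u)).
\end{equation}

\begin{assumption}\label{ass:f}
The vector $f(x,u,\xi)\in\R^M$ is defined for $x\in\R^N$, $u\in K(x)$, $\xi\in\R^{M\times N}$, and:
\begin{enumerate}
\item $f$ is a Carath\'eodory map: it is continuous in $(u,\xi)$ for a.a.\ $x$, and $f(\cdot,v(\cdot),\xi)$ is measurable for each $\xi$ and each measurable selection $v$ of $K(\cdot)$;\footnote{In \cite{KS} measurability is written down for constant $v$ only, and the measurability of superpositions is then used tacitly. The two wordings agree if, for instance, the sets $K(x)$ have interior points. For degenerate sets the theorem is false with constant $v$ alone. See Subsection \ref{sec:meas}.}
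\item for some $\beta\in L^2$, $c>0$, $1\leq s<\frac{N+4}{N}$ and $1\leq q<\frac{N+4}{N+2}$,
\[
|f(x,u,\xi)|\leq b(x,u,\xi):=\beta(x)+c(|u|^s+|\xi|^q);
\]
\item $f(x,u,\xi)\in T_{K(x)}(u)$ for a.a.\ $x$ and all $u\in K(x)$, $\xi\in\R^{M\times N}$.
\end{enumerate}
\end{assumption}

Replacing $\beta$ by $|\beta|+e^{-|x|}$, we may suppose that $\beta>0$.

\begin{assumption}\label{ass:P}
The operator is $\cP=\cP_0+\cP_1$, where
\[
\cP_0[u]=-\sum_{i,j=1}^N\partial_i(A^{ij}\partial_ju),\qquad
\cP_1[u]=\sum_{i=1}^NB^i(x)\partial_iu+C(x)u.
\]
Here $B^i,C\in L^\infty(\R^N,\R^{M\times M})$, the matrices $A^{ij}\in\R^{M\times M}$ are constant, and for some $\theta>0$ the symbol $a(\zeta):=\sum_{i,j}\zeta_i\zeta_jA^{ij}$ satisfies
\begin{equation}\label{LH}
\la a(\zeta)y,y\ra\geq\theta|\zeta|^2|y|^2,\qquad \zeta\in\R^N,\ y\in\R^M.
\end{equation}
\end{assumption}

This is the Legendre--Hadamard condition. The Legendre condition assumed in \cite[Assumption 3.1]{KS} implies it, by restriction to matrices of rank one. Since $a(\zeta)$ is real, \eqref{LH} also holds for $y\in\mathbb C^M$, with the real part of the Hermitian product on the left.

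Fix $L\geq0$ such that $|\cP_1[u]|\leq L(|u|+|\partial u|)$ a.e.\ for all $u\in H^1$, and let
\[
\cB[u,z]:=\sum_{i,j=1}^N\la A^{ij}\partial_ju,\partial_iz\ra_{L^2}+\la\cP_1[u],z\ra_{L^2},\qquad u,z\in H^1.
\]
If $u\in H^2$, then $\cB[u,z]=\la\cP[u],z\ra_{L^2}$. Put $\omega:=L+L^2/(4\theta)$. The Plancherel theorem and \eqref{LH} give
\begin{equation}\label{garding}
\cB[z,z]\geq\theta\|\partial z\|^2-L\|\partial z\|\|z\|-L\|z\|^2\geq-\omega\|z\|^2,\qquad z\in H^1.
\end{equation}
We regard $H^1_0(\Omega)$ as a subspace of $H^1$, extending functions by zero.

\section{Invariance on balls}\label{sec:inv}

Let $\Omega$ be a ball, $T>0$ and $v_0\in L^2(\Omega)$. The \emph{weak solution} of
\begin{equation}\label{parabolic}
v_t+\cP[v]=0,\qquad v|_{\partial\Omega}=0,\qquad v(0)=v_0
\end{equation}
is the function $v\in L^2(0,T;H^1_0(\Omega))$ with $v'\in L^2(0,T;H^{-1}(\Omega))$ and $v(0)=v_0$ such that, for a.a.\ $t$, $[v'(t),\varphi]+\cB[v(t),\varphi]=0$ for all $\varphi\in H^1_0(\Omega)$. It exists and is unique by the first inequality in \eqref{garding} and Lions' theorem \cite[Chapter III]{Show}. Our last hypothesis is \cite[Assumption 3.1 (2)]{KS}.

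\begin{assumption}\label{ass:inv}
There are radii $R_n\to\infty$ such that each ball $\Omega=\{|x|<R_n\}$ has the following property for some $T>0$. If $v_0\in L^2(\Omega)$ and $v_0(x)\in K(x)$ a.e.\ in $\Omega$, then the weak solution of \eqref{parabolic} satisfies $v(t,x)\in K(x)$ a.e.\ in $\Omega$, for every $t\in(0,T]$.
\end{assumption}

It enters the proof only through the next lemma. The idea is that a trajectory which starts at $\pi u$ and obeys the constraint cannot get any closer to $u$.

\begin{lemma}\label{lem:inv}
Under Assumption \ref{ass:inv}, every $u\in H^2$ satisfies
\begin{equation}\label{key}
\la\cP[u],u-\pi u\ra_{L^2}\geq-\omega\|u-\pi u\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $u\in H^2$, so we may suppose that $u\in C_0^\infty$. Choose a ball $\Omega$ from Assumption \ref{ass:inv} that contains the support of $u$. Let $v$ solve \eqref{parabolic} with $v_0=(\pi u)|_\Omega$, and put $z(t):=u|_\Omega-v(t)$. By \eqref{garding}, for a.a.\ $t$,
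\[
[z',z]=\cB[v,z]=\cB[u,z]-\cB[z,z]\leq\la\cP[u],z\ra_{L^2(\Omega)}+\omega\|z\|^2_{L^2(\Omega)}.
\]
Since $v(t,x)\in K(x)$ and $v(0,x)$ is the point of $K(x)$ nearest to $u(x)$, we have $|z(t)|\geq|z(0)|$ a.e.\ in $\Omega$. Thus (F3) gives
\[
0\leq\frac1t\int_0^t[z',z]\dd\tau\leq\frac1t\int_0^t\Bigl(\la\cP[u],z\ra_{L^2(\Omega)}+\omega\|z\|^2_{L^2(\Omega)}\Bigr)\dd\tau,\qquad 0<t\leq T.
\]
The last integrand is continuous in $\tau$. Letting $t\to0^+$, we obtain
\[
0\leq\la\cP[u],u-\pi u\ra_{L^2(\Omega)}+\omega\|u-\pi u\|^2_{L^2(\Omega)}.
\]
This implies \eqref{key}, because $\cP[u]=0$ outside $\Omega$ and $\omega\geq0$.
\end{proof}

\section{The problem on $\R^N$}\label{sec:main}

The upper bounds on $s$ and $q$ in Assumption \ref{ass:f} say precisely that
\[
\gamma:=\max\Bigl\{\frac{N(s-1)}4,\ \frac q2+\frac{N(q-1)}4\Bigr\}<1.
\]

\begin{lemma}\label{lem:res}
For $h>0$ the operator $I+h\cP_0:H^2\to L^2$ has a bounded inverse $J_h$. For each $\rho>0$ there is a constant $c_\rho$ such that, if $0<h\leq1$, $\|g\|\leq\rho$ and $u=J_hg$, then
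\begin{equation}\label{res}
\bigl\|\,|u|+|\partial u|+|u|^s+|\partial u|^q\,\bigr\|\leq c_\rho h^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{LH}, the matrix $I+ha(\zeta)$ has an inverse of operator norm at most $(1+h\theta|\zeta|^2)^{-1}$. The first assertion follows by the Fourier transform.

The function $U(y):=u(\sqrt h\,y)$ solves $U+\cP_0[U]=g(\sqrt h\,\cdot)$. Hence $\|U\|_{H^2}\leq c_1\rho h^{-N/4}$, where $c_1$ is the norm of $J_1:L^2\to H^2$. Let $(j,p)$ be one of the pairs $(0,1)$, $(1,1)$, $(0,s)$, $(1,q)$, and write $\partial^0u=u$, $\partial^1u=\partial u$. In each case
\[
\gamma_{j,p}:=\frac{jp}2+\frac{N(p-1)}4\leq\gamma<1.
\]
In particular $j+N(\frac12-\frac1{2p})=2\gamma_{j,p}/p<2$, so the Sobolev embedding $H^2\subset W^{j,2p}$ holds. Changing variables, we get
\[
\bigl\|\,|\partial^ju|^p\bigr\|=h^{\frac N4-\frac{jp}2}\|\partial^jU\|_{L^{2p}}^p
\leq c_2\,h^{\frac N4-\frac{jp}2}\bigl(\rho h^{-\frac N4}\bigr)^p=c_2\,\rho^ph^{-\gamma_{j,p}}\leq c_2\,\rho^ph^{-\gamma},
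\]
with $c_2$ independent of $h$ and $g$. The sum of these four estimates gives \eqref{res}.
\end{proof}

\begin{theorem}\label{main}
Under Assumptions \ref{ass:K}, \ref{ass:f}, \ref{ass:P} and \ref{ass:inv}, there is $u\in H^2(\R^N,\R^M)$ such that $u(x)\in K(x)$ and $\cP[u](x)=f(x,u(x),\partial u(x))$ for a.a.\ $x\in\R^N$.
\end{theorem}

This contains \cite[Theorem 3.4]{KS}, which asserts the existence of such a $u$ in $H^1\cap H^2_{loc}$.

\begin{proof}
\textbf{Step I}: \emph{Extension of $f$.} For all $u\in\R^M$ and $\xi\in\R^{M\times N}$ put
\[
\tilde f(x,u,\xi):=\frac{b(x,u,\xi)}{b(x,r(x,u),\xi)}\,f(x,r(x,u),\xi).
\]
This map is measurable in $x$, is continuous in $(u,\xi)$ for a.a.\ $x$, and equals $f$ when $u\in K(x)$. By Assumption \ref{ass:f} (2), (3) and \eqref{normal}, for a.a.\ $x$ and all $u,\xi$,
\begin{equation}\label{ext}
|\tilde f(x,u,\xi)|\leq b(x,u,\xi),\qquad\la\tilde f(x,u,\xi),u-r(x,u)\ra\leq0.
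\end{equation}

\smallskip\noindent
\textbf{Step II}: \emph{A fixed point.} Let $\rho:=\|m\|+1$ and $D:=\{g\in L^2\mid\|g\|\leq\rho\}$. For $0<h\leq1$ and $g\in D$ define
\[
\Phi(g):=\pi u+h\bigl(\tilde f(\cdot,u,\partial u)-\cP_1[u]\bigr),\quad\text{where } u=J_hg.
\]
By \eqref{ext} and \eqref{res},
\[
\|\Phi(g)\|\leq\|m\|+h\|\beta\|+(c+L)c_\rho h^{1-\gamma}.
\]
As $\gamma<1$, we can fix $h$ so small that $\Phi(D)\subset D$ and $h\omega<1$.

Let $g_k\rightharpoonup g$ in $D$. Then $u_k:=J_hg_k\rightharpoonup u:=J_hg$ in $H^2$, so $u_k\to u$ in $H^1$ on every ball by the Rellich theorem. Any subsequence therefore has a further subsequence along which $(u_k,\partial u_k)\to(u,\partial u)$ a.e.\ in $\R^N$. Along it $\Phi(g_k)\to\Phi(g)$ a.e., and hence weakly by (F2). It follows that the whole sequence $\Phi(g_k)$ converges weakly to $\Phi(g)$. By (F1), $\Phi$ has a fixed point $g\in D$.

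\smallskip\noindent
\textbf{Step III}: \emph{The penalty vanishes.} Put $u:=J_hg\in H^2$ and $w:=u-\pi u$. Since $g=u+h\cP_0[u]$, the equation $g=\Phi(g)$ reads
\begin{equation}\label{pen}
w+h\cP[u]=h\tilde f(\cdot,u,\partial u).
\end{equation}
Take the scalar product with $w$ in $L^2$. By \eqref{key} and \eqref{ext},
\[
(1-h\omega)\|w\|^2\leq\|w\|^2+h\la\cP[u],w\ra_{L^2}=h\la\tilde f(\cdot,u,\partial u),w\ra_{L^2}\leq0.
\]
Hence $w=0$, that is, $u(x)\in K(x)$ a.e., and \eqref{pen} becomes $\cP[u]=f(\cdot,u,\partial u)$.
\end{proof}

\section{Comments on the assumptions}\label{sec:comments}

\subsection{The Carath\'eodory condition}\label{sec:meas}
In \cite[Assumption 1.2]{KS} measurability is phrased as follows: for fixed $u$ and $\xi$, the map $f(\cdot,u,\xi)$ is measurable on $\{x\mid u\in K(x)\}$. This implies our wording whenever there is a set $Z=\{z_1,z_2,\ldots\}$ with $Z\cap K(x)$ dense in $K(x)$ for a.a.\ $x$. Such a $Z$ exists, for instance, if $K(\cdot)$ is constant or its values have interior points. Indeed, given a measurable selection $v$, let $v_k(x)$ be the first $z_i$ that lies in $K(x)$ and within $1/k$ of $v(x)$. The maps $f(\cdot,v_k,\xi)$ are measurable and converge a.e.\ to $f(\cdot,v,\xi)$. Our condition also holds, for any $K(\cdot)$, if $f$ is the restriction of a Carath\'eodory map on $\R^N\times\R^M\times\R^{M\times N}$.

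For thin moving sets the condition with constant $u$ may be vacuous, and then the superposition operator used in \cite{KS} need not be defined. The theorem itself fails under that literal reading.

\begin{example}
Let $M=2$, $\sigma(x):=(1+|x|^2)^{1/2}$ and $k:=e^{-\sigma}\cos\sigma$. The functions $e^{\sigma}\Delta k$ and $e^{-2\sigma}/(k^2+|\nabla k|^2)$ are bounded. Hence the operator
\[
Q\varphi:=-\Delta\varphi+\frac{\Delta k}{k^2+|\nabla k|^2}\bigl(\la\nabla k,\nabla\varphi\ra+k\varphi\bigr)
\]
has bounded coefficients, and $Qk=0$. Moreover $(1-\Delta)e^{-\sigma}=(1-|\nabla\sigma|^2+\Delta\sigma)e^{-\sigma}>0$. Take $\psi:\R^N\to\{1,2\}$ that is measurable on no set of positive measure, such as one plus the indicator of a Bernstein set. Put
\[
\cP[u]:=(Qu_1,\,u_2-\Delta u_2),\quad K(x):=\{k(x)\}\times[0,e^{-\sigma(x)}],\quad f:=\bigl(0,\,\psi(x)(e^{-\sigma(x)}-u_2)\bigr).
\]
The growth and tangency conditions hold. By the maximum principle, so does Assumption \ref{ass:inv}, on the balls on whose boundaries $k$ vanishes. Each set $\{x\mid u\in K(x)\}$ is null, so $f(\cdot,u,\xi)$ is measurable on it. But for a strong solution the second equation would make $\psi$ measurable on $\{u_2<e^{-\sigma}\}$. So $u_2=e^{-\sigma}$ a.e., and the same equation gives $(1-\Delta)e^{-\sigma}=0$, a contradiction.
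\end{example}

\subsection{Bounded domain}
The argument also gives the Dirichlet counterpart \cite[Theorem 2.5]{KS}. There $\Omega$ is a smooth bounded domain, the $A^{ij}$ are Lipschitz and satisfy \eqref{LH} uniformly in $x$, the other hypotheses are posed on $\Omega$, and invariance is assumed for $\Omega$ itself. All norms below are taken over $\Omega$.

By the linear theory \cite[Chapters 3 and 4]{GM}, $\cB[z,z]\geq-\omega\|z\|^2$ on $H^1_0(\Omega)$ for some $\omega\geq0$. For small $h>0$ the operator $I+h\cP$ maps $H^2(\Omega)\cap H^1_0(\Omega)$ isomorphically onto $L^2(\Omega)$, and $\|u\|_{H^2}\leq c_3(\|\cP[u]\|+\|u\|)$ on the former space. If $u+h\cP[u]=g$ and $h\omega\leq1/2$, then $\|u\|\leq2\|g\|$ and $\|\cP[u]\|\leq3\|g\|/h$. So the Gagliardo--Nirenberg inequality \cite{Nir}
\[
\bigl\|\,|\partial^ju|^p\bigr\|\leq c_4\|u\|_{H^2}^{\gamma_{j,p}}\|u\|^{p-\gamma_{j,p}}
\]
yields \eqref{res}. The computation in Lemma \ref{lem:inv} applies directly to each $u\in H^2(\Omega)\cap H^1_0(\Omega)$. Steps I--III can now be repeated with $\cP$ in place of $\cP_0$ and $0$ in place of $\cP_1$.

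\begin{thebibliography}{99}

\bibitem{Amann} H. Amann, \emph{Invariant sets and existence theorems for semilinear parabolic and elliptic systems}, J. Math. Anal. Appl. \textbf{65} (1978), 432--467.

\bibitem{ADO} W. Arendt, D. Dier and E. M. Ouhabaz, \emph{Invariance of convex sets for non-autonomous evolution equations governed by forms}, J. London Math. Soc. (2) \textbf{89} (2014), 903--916; arXiv:1303.1167.

\bibitem{AGP} O. Arino, S. Gautier and J.-P. Penot, \emph{A fixed point theorem for sequentially continuous mappings with application to ordinary differential equations}, Funkcial. Ekvac. \textbf{27} (1984), 273--279.

\bibitem{AF} J.-P. Aubin and H. Frankowska, \emph{Set-valued analysis}, Birkh\"auser, Boston, 1990.

\bibitem{BS} J. W. Bebernes and K. Schmitt, \emph{Invariant sets and the Hukuhara--Kneser property for systems of parabolic partial differential equations}, Rocky Mountain J. Math. \textbf{7} (1977), 557--567.

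\bibitem{Br73} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BP} H. Brezis and A. Pazy, \emph{Semigroups of nonlinear contractions on convex sets}, J. Funct. Anal. \textbf{6} (1970), 237--281.

\bibitem{CCS} K. N. Chueh, C. C. Conley and J. A. Smoller, \emph{Positively invariant regions for systems of nonlinear diffusion equations}, Indiana Univ. Math. J. \textbf{26} (1977), 373--392.

\bibitem{CK} A. \'Cwiszewski and W. Kryszewski, \emph{Constrained topological degree and positive solutions of fully nonlinear boundary value problems}, J. Differential Equations \textbf{247} (2009), 2235--2269.

\bibitem{DH} J. Deuel and P. Hess, \emph{A criterion for the existence of solutions of non-linear elliptic boundary value problems}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{74} (1974/75), 49--54.

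\bibitem{GM} M. Giaquinta and L. Martinazzi, \emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs}, 2nd ed., Edizioni della Normale, Pisa, 2012.

\bibitem{GD} A. Granas and J. Dugundji, \emph{Fixed point theory}, Springer, New York, 2003.

\bibitem{KM} W. Kryszewski and M. Maciejewski, \emph{Degree for weakly upper semicontinuous perturbations of quasi-$m$-accretive operators}, arXiv:2008.06579.

\bibitem{KS18} W. Kryszewski and J. Siemianowski, \emph{The Bolzano mean-value theorem and partial differential equations}, J. Math. Anal. Appl. \textbf{457} (2018), 1452--1477; arXiv:1611.01627.

\bibitem{KS} W. Kryszewski and J. Siemianowski, \emph{Constrained semilinear elliptic systems on $\R^N$}, Adv. Differential Equations \textbf{26} (2021), no.~9/10, 459--504. Statements and numbering are cited from arXiv:2001.07272.

\bibitem{Nir} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

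\bibitem{Ouh} E. M. Ouhabaz, \emph{Invariance of closed convex sets and domination criteria for semigroups}, Potential Anal. \textbf{5} (1996), 611--625.

\bibitem{Rob} S. M. Robinson, \emph{Normal maps induced by linear transformations}, Math. Oper. Res. \textbf{17} (1992), 691--714.

\bibitem{Show} R. E. Showalter, \emph{Monotone operators in Banach space and nonlinear partial differential equations}, Amer. Math. Soc., Providence, RI, 1997.

\bibitem{Wein} H. F. Weinberger, \emph{Invariant sets for weakly coupled parabolic and elliptic systems}, Rend. Mat. \textbf{8} (1975), 295--310.

\end{thebibliography}
\end{document}
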